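\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dA}{\mathcal A}
\newcommand{\dF}{\mathcal F}
\newcommand{\dL}{\mathcal L}
\newcommand{\dO}{\mathcal O}
\newcommand{\dV}{\mathcal V}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fx}{\mathfrak x}
\newcommand{\AV}{\mathsf{AV}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\hT}{\widehat T}
\newcommand{\hZ}{\widehat{\bZ}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
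\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Commutative algebraic groups over finite fields]{Categories of commutative algebraic groups over finite fields\\[1ex] A global Dieudonn\'e theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We extend the anti-equivalence of Centeleghe and Stix to all commutative algebraic groups over an arbitrary finite field. Over $\bF_p$, and away from the Weil number $\sqrt p$, the target is still a category of modules over $\bZ[F,V]/(FV-p)$. In general it consists of modules over the integers of one cyclic number field, with a semilinear Frobenius and Verschiebung twisted by a line bundle. We also prove that no finitely generated ring can replace the twist, even for abelian varieties, outside the case found by Centeleghe and Stix.
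\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{}
Fix a prime $p$ and a power $q=p^r$. By an \emph{algebraic group} we mean a commutative group scheme of finite type over $\bF_q$, not necessarily smooth or connected. Algebraic groups form an abelian category. Frobenius and Verschiebung relative to $\bF_q$ make it linear over
\[
R=\bZ[F,V]/(FV-q).
\]
Let $W_q$ be the set of conjugacy classes of Weil $q$-numbers. For $W\subseteq W_q$, let $\AV_W$ be the category of abelian varieties over $\bF_q$ whose Frobenius eigenvalues lie in $W$. For $q=p$ and $W=W_p\setminus\{\sqrt p\}$, Centeleghe and Stix \cite[Theorem 1]{CS1} proved that $\AV_W$ is anti-equivalent to the category of those $R$-modules that are $\bZ$-lattices on which $F$ is semisimple with eigenvalues in $W$.

That theorem is restricted to abelian varieties, to the prime field, and to non-real Weil numbers. We remove all three restrictions. The first can be removed without changing the ring. Removing either of the other two forces a description that is not of finite type over $\bZ$.

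\subsection{}
Let $\Gr_W$ be the category of algebraic groups all of whose abelian variety subquotients lie in $\AV_W$. For $W=W_q$ it contains every algebraic group. The Frobenius eigenvalues of tori are the numbers $q\zeta$ with $\zeta$ a root of unity. We write $W^+$ for the union of $W$ and their conjugacy classes.

\begin{defi}
A finitely generated $R$-module $T$ is \emph{admissible} (for $W$) if
\begin{enumerate}
\item[(i)] $V^nT$ is a finitely generated abelian group for some $n$, and
\item[(ii)] $F$ is semisimple on $T\otimes\bQ$, with eigenvalues in $W^+$.
\end{enumerate}
An ideal $I\subseteq R$, and the quotient ring $R/I$, are called admissible if the module $R/I$ is.
\end{defi}

Examples of admissible quotients are $R_\pi=\bZ[\pi,q/\pi]$ for $\pi\in W^+$, the ring $R/(p,V)=\bF_p[F]$, and all finite quotients of $R$.

\begin{thm}\label{thm:prime}
Let $q=p$ and $W=W_p\setminus\{\sqrt p\}$. There is an ind-representable, $R$-linear anti-equivalence $T$ from $\Gr_W$ to the category of admissible $R$-modules. Abelian varieties $A$ correspond to the $\bZ$-lattices with eigenvalues in $W$, and $T(A)$ has rank $2\dim A$.
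\end{thm}

For instance, $\bG_m$, $\bG_a$ and $\alpha_p$ correspond to $R/(V-1)$, $R/(V)$ and $R/(F,V)$.

\subsection{}\label{sec:data}
Now let $q$ and $W$ be arbitrary. Fix a tamely ramified cyclic extension $L/\bQ$, of degree $N$, in which $p$ is unramified with residue degree $r$. If $W$ contains a real number, we require $L$ to be imaginary. Fix a prime $\fp$ of $L$ above $p$ and a generator $\sigma$ of $\Gal(L/\bQ)$ such that $\sigma^{N/r}$ is the Frobenius at $p$. For a prime $\ell$ that ramifies in $L$, let $n_\ell$ be its ramification index and $\fl$ the product of the primes above it. Then $\sigma^{N/n_\ell}$ acts on $\fl/\fl^2$ by an element $\zeta_\ell\in\bF_\ell^\times$ of order $n_\ell$. For a ring $S$ we put $S_L=S\otimes\dO_L$.

\begin{defi}
A \emph{twist} $\dL$ assigns to each admissible quotient $S$ of $R$, compatibly with base change,
\begin{enumerate}
\item[(a)] an invertible $S_L$-module $\dL_S$ with a trivialization $\Nm_{S_L/S}(\dL_S)\simeq S$, under which the norm of $\lambda\in\dL_S$ is written $\nu(\lambda)$;
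\item[(b)] for each ramified $\ell$, a generator $e_\ell$ of $\dL_S/\fl\dL_S$ with $\nu(e_\ell)F=1$ in $S/\ell S$.
\end{enumerate}
For real $\pi\in W$ we require $\nu(\lambda)\pi$ to be totally negative when $\lambda$ generates $\dL_{R_\pi}\otimes\bQ$.
\end{defi}

Condition (b) makes sense because the norm modulo $\ell$ depends only on the class modulo $\fl$. Put $\dL'_S=\fp\otimes_{\dO_L}\dL_S^{-1}$. The inclusion $\fp\subseteq\dO_L$ gives a pairing $\langle\ ,\ \rangle:\dL_S\times\dL'_S\to S_L$. The norm of $\dL'_S$ is trivialized by $\nu'(a\otimes\lambda^{-1})=(\Nm(a)/q)\,\nu(\lambda)^{-1}$, for $a\in\fp$ and a local generator $\lambda$.

\begin{defi}
A \emph{module with operators} is an $S_L$-module $T$, for some admissible quotient $S$, with $R$-linear endomorphisms $\dF_\lambda$ and $\dV_\mu$, additive in $\lambda\in\dL_S$ and $\mu\in\dL'_S$, such that for $a\in S_L$
\begin{equation}\label{eq:rel}
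\begin{aligned}
\dF_{a\lambda}&=a\dF_\lambda=\dF_\lambda\sigma^{-1}(a), &\qquad \dV_{a\mu}&=\dV_\mu a=\sigma^{-1}(a)\dV_\mu,\\
\dF_\lambda\dV_\mu&=\langle\lambda,\mu\rangle, & \dV_\mu\dF_\lambda&=\sigma^{-1}\langle\lambda,\mu\rangle,\\
\dF_\lambda^N&=\nu(\lambda)F, & \dV_\mu^N&=\nu'(\mu)V.
\end{aligned}
\end{equation}
It is a \emph{twisted Dieudonn\'e module} if it is finitely generated over $R$ and, for each ramified $\ell$,
\begin{equation}\label{eq:ram}
\dF_{e_\ell}^{N/n_\ell}\ \text{ acts as $1$ on $T/\fl T$ and as $\zeta_\ell^{-1}$ on $T[\fl]$.}
\end{equation}
Morphisms are $R_L$-linear maps that commute with the operators. We write $\DM(\dL)$ for the category of twisted Dieudonn\'e modules.
\end{defi}

The choice of $S$ is immaterial. Our main result, proved in \S\ref{sec:construction} and \S\ref{sec:properties}, is the following.

\begin{thm}\label{thm:main}
Let $q$ be arbitrary, let $W\subseteq W_q$ be any subset, for example $W=W_q$, and let $L$ be any field as above. Twists exist, and for every twist $\dL$ there is an ind-representable, $R$-linear anti-equivalence
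\[
T:\Gr_W\longrightarrow\DM(\dL).
\]
Abelian varieties $A$ correspond to the objects that are $\bZ$-lattices with eigenvalues in $W$, and $T(A)$ has rank $2\dim A$ over $\dO_L$. One can choose $L$ of degree $N=\lcm(2,r)$, unless $p=2$ and $8\mid r$, in which case one can take $N=2r$.
\end{thm}

Theorem~\ref{thm:prime} is the case $L=\bQ$, $\dL_S=S$, $\nu=\mathrm{id}$. For $W=W_q$, no degree smaller than $\lcm(2,r)$ is possible (see \S\ref{sec:rank}).

\subsection{}
A twist is built by solving one norm equation for each $\pi\in W^+$. The solutions can be chosen independently of each other, and no abelian variety enters. Still, there are infinitely many choices to make. One would prefer to describe abelian varieties, as in \cite{CS1}, by lattices with finitely many operators subject to polynomial identities. This is impossible, whatever ranks one allows.

\begin{thm}\label{thm:nogo}
Let $W\subseteq W_q$ contain all but finitely many classes. The following are equivalent.
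\begin{enumerate}
\item[(a)] There are a finitely generated associative $R$-algebra $D$ and an $R$-linear anti-equivalence from $\AV_W$ to the category of those $D$-modules that are $\bZ$-lattices on which $F$ is semisimple with eigenvalues in $W$.
\item[(b)] $q=p$ and $\sqrt p\notin W$.
\end{enumerate}
\end{thm}

Passing to dual lattices gives the same statement for covariant equivalences.

\subsection{}
Deligne \cite{De} described ordinary abelian varieties over any finite field. In \cite{CS2}, Centeleghe and Stix describe all abelian varieties over $\bF_q$ by lattices over a non-commutative pro-ring, defined as the endomorphism ring of a chosen ind-abelian variety. Bergstr\"om, Karemaker and Marseglia \cite{BKM} describe an isogeny class with commutative endomorphism algebra by pairs consisting of an ideal and a $p$-adic Dieudonn\'e module.

The closest earlier work is that of Rybakov \cite{Ry}. The use of $\dO_L$-lattices with semilinear operators is due to him, as is the observation that a further condition is needed at ramified primes. The underlying cyclic algebras already occur in Milne's note \cite{Mi}. Up to variance, Rybakov's generalized Deligne modules are the lattices satisfying \eqref{eq:rel} with $N=r$ and $(\dL,\nu)$ trivial. He fixes a finite set of Weil numbers and then chooses $L$ to suit it. In Theorem~\ref{thm:main} the line bundle lets one field, chosen in advance, serve all Weil numbers. Theorem~\ref{thm:nogo} explains why neither \cite{CS2} nor \cite{Ry} arrives at a single finitely generated ring.

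These equivalences concern abelian varieties only. On finite and on unipotent groups our functor comes from classical Dieudonn\'e theory, which we use as an input. The category of algebraic groups up to isogeny was described by Brion \cite{Br}.

\subsection{}
We construct twists in \S\ref{sec:twists}, and show in \S\ref{sec:modules} that locally a twisted Dieudonn\'e module is a Galois module or a classical Dieudonn\'e module. This settles the case of finite group schemes. The finite subgroups of an algebraic group $G$ then define a profinite module $\hT(G)$. Using the isogeny category (\S\ref{sec:isogeny}) and the Hasse principle for central simple algebras, we cut out $T(G)$ inside $\hT(G)$ in \S\ref{sec:construction}.

Theorem~\ref{thm:nogo} is proved in \S\ref{sec:nogo}. There we show that $D$ would produce one Brauer class over $\bQ(F)$ specializing to the endomorphism algebras of all simple objects, and that such a class must vanish.

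\section{On the existence of twists}\label{sec:twists}

\subsection{Admissible modules}
Admissible modules are stable under subquotients and finite direct sums, and condition (i) is also stable under extensions. Hence a finitely generated module is admissible if and only if an admissible ideal kills it, and the admissible quotients of $R$ form a countable inverse system. As an abelian group, an admissible module is the direct sum of a lattice and a group of finite exponent. Its support lies in a finite union of closed points, curves $\Spec R_\pi$ with $\pi\in W^+$, and the line $\Spec\bF_p[F]$.

\subsection{The field}

\begin{lem}\label{lem:field}
There is an imaginary field $L$ as in \S\ref{sec:data} of degree $\lcm(2,r)$, unless $p=2$ and $8\mid r$. In that case there is one of degree $2r$.
\end{lem}

\begin{proof}
The Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT} says that finitely many local characters, whose orders have least common multiple $m$, are components of a character of the idele class group of $\bQ$ of order $m$. The only exception occurs when $8\mid m$ and the character prescribed at $2$ is non-trivial on $2^{m/2}$; then order $2m$ can be achieved. Prescribe an unramified character of order $r$ at $p$, the sign at $\infty$, and the trivial character at the other primes dividing $2r$. The resulting field is unramified at all primes dividing its degree, hence tame.
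\end{proof}

\subsection{The line bundle}

\begin{prop}\label{prop:twist}
For every $L$ as in \S\ref{sec:data} there is a twist.
\end{prop}

\begin{proof}
Let $\pi\in W^+$ and $k=\bQ(\pi)$. Let $y_\pi$ be the idele of $k$ with component $\pi$ at the places above $p$, component $-1$ at the real places if $\pi\in W$, and component $1$ elsewhere. The Artin symbol of $\Nm_{k/\bQ}(y_\pi)$ in $\Gal(L/\bQ)$ is $\mathrm{Frob}_p^a\,\iota^b$, where $\iota$ is complex conjugation, $a=v_p(\Nm_{k/\bQ}\pi)$, and $b$ counts the components $-1$.

If $\pi$ is a rational Weil number, then $a=r/2$ and $b=1$, and both factors equal the element of order two. In all other cases $r\mid a$ and $b$ is even. So the symbol is trivial, and class field theory gives
\begin{equation}\label{eq:norm}
y_\pi=c_\pi\Nm(z_\pi)
\end{equation}
with $c_\pi\in k^\times$ and an idele $z_\pi$ of $k\otimes L$. If $\pi\in W$ is real, then $c_\pi$ is totally negative.

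Let $S$ be an admissible quotient, and let $\bA_f=\hZ\otimes\bQ$. Since $S\otimes\bQ$ is a finite product of fields $\bQ(\pi)$, we obtain units $c\in S\otimes\bQ$ and $z\in S_L\otimes\bA_f$. Put
\[
\dL_S=\{\lambda\in S_L\otimes\hZ\ :\ z\lambda\in S_L\otimes\bQ\ \text{ inside } S_L\otimes\bA_f\}.
\]
We use that every abelian group $M$ is the preimage of $M\otimes\bQ$ under $M\otimes\hZ\to M\otimes\bA_f$. This follows by tensoring $M$ with the exact sequence of flat groups $0\to\bZ\to\hZ\oplus\bQ\to\bA_f\to0$.

Given a prime $\ell$, weak approximation provides a unit $g\in S_L\otimes\bQ$ such that the $\ell$-component of $z^{-1}g$ is in the image of $1+\ell S_L\otimes\bZ_\ell$. For a suitable $n$ prime to $\ell$, the element $z^{-1}g$ is then the image of a unit $\lambda_0$ of $S_L\otimes\hZ[1/n]$, and $\dL_S[1/n]=S_L[1/n]\lambda_0$. Hence $\dL_S$ is invertible, is compatible with base change, and satisfies $\dL_S\otimes\hZ=S_L\otimes\hZ$.

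Let $\varepsilon\in(S\otimes\hZ)^\times$ have components $\varepsilon_p=1$ and $\varepsilon_\ell=F^{-1}$ for $\ell\ne p$, and put $\nu(\lambda)=\varepsilon\Nm(\lambda)$. By \eqref{eq:norm},
\[
\nu(\lambda)F=c\Nm(z\lambda)\quad\text{in } S\otimes\bA_f .
\]
This shows that $\nu(\lambda)\in S$ and that the sign condition holds. Each $\nu(\lambda_0)$ is a unit of $S[1/n]$ by faithful flatness, so $\nu$ trivializes the norm. Finally, let $e_\ell$ be the class of $1\in S_L\otimes\hZ$.
\end{proof}

\subsection{Local generators}
From now on $\dL$ is an arbitrary twist. We keep the notation $\varepsilon_\ell$.

\begin{lem}\label{lem:gen}
For each prime $\ell$ there are generators $\lambda_\ell$ of $\dL_S\otimes\bZ_\ell$, compatible as $S$ varies, with $\nu(\lambda_\ell)=\varepsilon_\ell$, and with $\lambda_\ell\equiv e_\ell\pmod\fl$ if $\ell$ is ramified.
\end{lem}

\begin{proof}
Since $S\otimes\bZ_\ell=\varprojlim S/\ell^nS$, it suffices to treat a cofinal sequence $S_1\leftarrow S_2\leftarrow\cdots$ of admissible quotients killed by powers of $\ell$. For $\ell\ne p$ these rings are finite. For $\ell=p$ we start with $S_1=\bF_p[F]$. In both cases $\Spec S_{i+1}$ is the disjoint union of a nilpotent thickening of $\Spec S_i$ and a finite scheme. So we must find the generator over finite fields and over $\bF_p[F]$, and lift it across square-zero ideals.

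Over these rings $\dL$ is free. If $\ell$ is unramified, all their units are norms of units. If $\ell$ is ramified, any lift of $e_\ell$ will do.

Suppose the generator is given over $S/J$ with $J^2=0$. Lift it to $\lambda\in\dL_S$, with $\lambda\equiv e_\ell$ in the ramified case. Then $\nu(\lambda)(1+t)=\varepsilon_\ell$ with $t\in J$, and $t\in\ell S$ in the ramified case. By tameness there is $\theta\in\dO_L\otimes\bZ_\ell$ of trace $1$. The element $(1+t\theta)\lambda$ is the required lift.
\end{proof}

\section{Remarks on twisted Dieudonn\'e modules}\label{sec:modules}

\subsection{Local structure}
For $\ell\neq p$ put $\Lambda_\ell=R\otimes\bZ_\ell$. Identify the Witt vectors of $\bF_q$ with the completion of $\dO_L$ at $\fp$, and let $\Lambda_p$ be the Dieudonn\'e ring of $\bF_q$, with its semilinear generators $\mathsf f,\mathsf v$. It is a finite $R\otimes\bZ_p$-algebra via $F=\mathsf f^r$ and $V=\mathsf v^r$. An \emph{$\ell$-adic} twisted Dieudonn\'e module is a module with operators that is finitely generated over $R\otimes\bZ_\ell$ and satisfies \eqref{eq:ram}.

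\begin{prop}\label{prop:local}
There is an exact $R$-linear equivalence $\Phi_\ell$ from finitely generated $\Lambda_\ell$-modules killed by an admissible ideal to $\ell$-adic twisted Dieudonn\'e modules. As an $R\otimes\bZ_\ell$-module, $\Phi_\ell(H)$ is naturally $H^{N}$ for $\ell\ne p$, and $H^{N/r}$ for $\ell=p$.
\end{prop}

\begin{proof}
The operators extend linearly to indices in $\dL_S\otimes\bZ_\ell$ and $\dL'_S\otimes\bZ_\ell$, and \eqref{eq:rel} persists by continuity. Let $\gamma$ be the generator of $\fp\otimes\bZ_\ell$ with component $p$ at $\fp$ and $1$ at all other primes. The operators are determined by $\dF=\dF_{\lambda_\ell}$ and $\dV=\dV_{\gamma\otimes\lambda_\ell^{-1}}$. Relations \eqref{eq:rel} say that these are $\sigma$-linear and $\sigma^{-1}$-linear, that $\dF\dV=\gamma$ and $\dV\dF=\sigma^{-1}(\gamma)$, and that
\[
\dF^N=\dV^N=1\quad(\ell\ne p),\qquad\qquad \dF^N=F,\ \ \dV^N=V\quad(\ell=p).
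\]

Let $\ell=p$ and $h=N/r$. Write $T=\bigoplus_{i\in\bZ/h}T_i$, where $T_i$ is the part at $\sigma^i\fp$. The maps $\dF:T_{i-1}\to T_i$ and $\dV:T_i\to T_{i-1}$ are mutually inverse for $i\ne0$, and both composites are $p$ for $i=0$. Therefore $T\mapsto(T_0,\dF^h,\dV^h)$ is an equivalence with Dieudonn\'e modules.

Let $\ell\neq p$ and $\dO=\dO_L\otimes\bZ_\ell$. Now $\dF$ is a semilinear action of $\Gal(L/\bQ)$, and we put $\Phi_\ell(H)=\dO\otimes_{\bZ_\ell}H$. For unramified $\ell$ this is an equivalence by Galois descent. For ramified $\ell$, let $n=n_\ell$ and $\tau=\sigma^{N/n}$, and let $\zeta\in\bZ_\ell$ be the Teichm\"uller lift of $\zeta_\ell$. By tameness, $\fl\dO$ has a generator $\varpi$ with $\tau\varpi=\zeta\varpi$, and $\dO=\bigoplus_{0\le i<n}\dO^\tau\varpi^i$. Write $T=\bigoplus_{i\in\bZ/n}T_i$, where $\tau$ acts on $T_i$ as $\zeta^i$. The two halves of \eqref{eq:ram} say that $\varpi:T_{i-1}\to T_i$ is surjective, respectively injective, for all $i\ne0$. So \eqref{eq:ram} is equivalent to $T=\dO\otimes_{\dO^\tau}T_0$. Galois descent along the \'etale extension $\dO^\tau/\bZ_\ell$ finishes the proof.
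\end{proof}

It follows that \eqref{eq:ram} is inherited by kernels and cokernels. Thus $\DM(\dL)$ is an abelian category, with kernels and cokernels computed on the underlying modules.

\subsection{Rational structure}\label{sec:Dpi}
Let $\pi\in W^+$, and let $\lambda$ generate $\dL_{R_\pi}\otimes\bQ$. On a $\bQ(\pi)$-vector space we have $\dV_\mu=\dF_\lambda^{-1}\langle\lambda,\mu\rangle$. So the structure of a module with operators on such a space is the same as an action of the cyclic algebra
\[
D_\pi=\big(\bQ(\pi)\otimes L,\ \sigma,\ \nu(\lambda)\pi\big).
\]
This algebra is central simple of degree $N$ over $\bQ(\pi)$. If $\pi\in W$ is real, the sign condition says that $D_\pi$ is non-split at every real place.

\section{Algebraic groups up to isogeny}\label{sec:isogeny}

\subsection{Simple objects}
For $\pi\in W^+$ let $P_\pi$ be its minimal polynomial. Choose a simple abelian variety or torus $B_\pi$ with Frobenius $\pi$, and put $E_\pi=\End(B_\pi)\otimes\bQ$. We recall Honda--Tate theory \cite[Th\'eor\`eme 1]{Ta}; the case of tori is read off from character groups.

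The group $B_\pi$ exists and is unique up to isogeny. The algebra $E_\pi$ is a central division algebra over $\bQ(\pi)$, say of degree $m_\pi$. Frobenius has characteristic polynomial $P_\pi^{m_\pi}$ on each Tate module, and also on the Dieudonn\'e module over the Witt vectors \cite[Chapter V]{Dem}. For tori $m_\pi=1$. For $\pi\in W$, the algebra $E_\pi$ is non-split at all real places, and for an embedding of $\bQ(\pi)$ in a finite extension $k$ of $\bQ_\ell$,
\begin{equation}\label{eq:inv}
\inv_k(E_\pi\otimes_{\bQ(\pi)}k)=\begin{cases}0&\ell\ne p,\\ v_p(\Nm_{k/\bQ_p}\pi)/r&\ell=p.\end{cases}
\end{equation}

\subsection{Inverting isogenies}
Tensoring with $\bQ$ would kill the unipotent groups. We invert instead the multiplicative set $\Sigma\subseteq R$ generated by $F-q^2$ and the elements $F^n-1$ with $n\ge1$.

\begin{lem}\label{lem:sigma}
\begin{enumerate}
\item Every maximal ideal of $R$ meets $\Sigma$. Every finite $R$-module and every finite group scheme is killed by an element of $\Sigma$.
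\item Every $s\in\Sigma$ has finite kernel and cokernel on admissible modules and on algebraic groups. It is surjective on smooth connected groups.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a finite field quotient of $R$, either $F$ is a root of unity or $F=q=0$. The second claim follows, since a finite group scheme has a finite endomorphism ring.

(2) The element $s$ is non-zero in each $R_\pi$ and in $\bF_p[F]$. So its kernel and cokernel on an admissible module have finite support, and are finite. On an algebraic group, $F$ has finite kernel. So do $F^n-1$ and $1-FV^2$, which are invertible on the Lie algebra. As $F-q^2=F(1-FV^2)$, the kernel of $s$ is finite. The rest follows by counting dimensions.
\end{proof}

Let $\Sigma^{-1}\Gr_W$ be the abelian category obtained by localizing the $\Hom$-modules. The functor $\Gr_W\to\Sigma^{-1}\Gr_W$ is exact and kills precisely the finite groups. It therefore inverts precisely the \emph{isogenies}, meaning the maps with finite kernel and cokernel. The decomposition of groups in the next lemma is well known (cf.\ \cite{Br}).

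\begin{lem}\label{lem:decomp}
\begin{enumerate}
\item Every $G\in\Gr_W$ is killed by an admissible ideal, and has an isogeny to a product of a unipotent group and groups $B_\pi$.
\item The category $\Sigma^{-1}\Gr_W$ is the direct sum of its subcategory of unipotent groups and, for $\pi\in W^+$, its subcategories of powers of $B_\pi$. Moreover $\Sigma^{-1}\End(B_\pi)=E_\pi$.
\item If $M$ is admissible, then $\Sigma^{-1}M=\Sigma^{-1}M[V^\infty]\oplus\bigoplus_\pi M\otimes_R\bQ(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of any two of the prime ideals $(p,V)$ and $\ker(R\to R_\pi)$ has finite index in $R$. By Lemma~\ref{lem:sigma} these ideals become pairwise comaximal in $\Sigma^{-1}R$, and $\Sigma^{-1}R_\pi=\bQ(\pi)$. By Chevalley's theorem, $G$ has a filtration whose quotients are a unipotent group, a torus, an abelian variety and a finite group. The first is killed by a power of $V$, and $F$ is semisimple on the next two, with no common eigenvalue. So the product of the four annihilators is admissible. All the remaining claims follow from the Chinese remainder theorem and from complete reducibility of tori and abelian varieties up to isogeny.
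\end{proof}

\section{Construction of the anti-equivalence}\label{sec:construction}

\subsection{Finite and unipotent groups}
For $\ell\ne p$, the functor $H_\ell(K)=\Hom(K(\overline\bF_q),\bQ_\ell/\bZ_\ell)$ is an anti-equivalence from finite group schemes of $\ell$-power order to finite $\Lambda_\ell$-modules. The contravariant Dieudonn\'e functor $H_p$ does the same for $\ell=p$. It also gives an anti-equivalence from unipotent algebraic groups to finitely generated $\Lambda_p$-modules killed by a power of $\mathsf v$, and the two versions agree on finite unipotent groups \cite[Chapter III]{Dem}, \cite[V, \S1]{DG}. All these functors are $R$-linear.

Composing with the $\Phi_\ell$, we obtain two anti-equivalences, both denoted by $\Phi$. One goes from finite group schemes to the finite objects of $\DM(\dL)$. The other goes from unipotent groups to the objects killed by a power of $V$. For $G\in\Gr_W$ put
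\[
\hT(G)=\varprojlim_{s\in\Sigma}\Phi(G[s]),
\]
where $\Sigma$ is ordered by divisibility. This is a module with operators, and it equals $\Phi(G)$ if $G$ is finite. The $G[s]$ are cofinal among the finite subgroups of $G$.

\begin{lem}
The functor $\hT$ is exact.
\end{lem}

\begin{proof}
An exact sequence $0\to G'\to G\to G''\to0$ gives exact sequences of finite groups
\[
0\to G'[s]\to G[s]\to G''[s]\to G'/sG'.
\]
On the last term, the transition map from $s$ to $st$ is induced by $t$. It vanishes if $t$ kills $G'/G'^{\,0}_\red$, because then $tG'=G'^{\,0}_\red=stG'$. Now apply $\Phi$, and use that inverse limits of finite groups are exact.
\end{proof}

\subsection{The rational structure}

\begin{prop}\label{prop:U}
There is an exact subfunctor $U\subseteq\Sigma^{-1}\hT$, with values in $\Sigma^{-1}R$-modules with operators, that has the following properties.
\begin{enumerate}
\item The map $\hT(G)\to\Sigma^{-1}\hT(G)/U(G)$ is surjective.
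\item Its kernel is finitely generated over $R$ if $G$ is unipotent or $G=B_\pi$.
\item Every $\Sigma^{-1}R$-submodule with operators of $U(G)$ equals $U(G/H)$ for a subgroup $H\subseteq G$.
\item For every $M\in\DM(\dL)$ there is a group $G$ with $U(G)\simeq\Sigma^{-1}M$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\Sigma^{-1}\hT$ factors through $\Sigma^{-1}\Gr_W$. By Lemma~\ref{lem:decomp} we may define $U$ separately on each summand of that category.

\emph{The summand of $B_\pi$.} Put $k=\bQ(\pi)$ and $H_\ell(B_\pi)=\varprojlim H_\ell(B_\pi[\ell^n])$. Then
\[
\hT(B_\pi)=\prod_\ell\Phi_\ell H_\ell(B_\pi),\qquad\Sigma^{-1}\hT(B_\pi)=\hT(B_\pi)\otimes\bQ.
\]
The central simple $k$-algebra $C=D_\pi\otimes_kE_\pi^\op$, of degree $Nm_\pi$, acts on each $Y_\ell=\Phi_\ell H_\ell(B_\pi)\otimes\bQ$. By Proposition~\ref{prop:local}, the characteristic polynomial of $F$ on $Y_\ell$ over $\bQ_\ell$ is $P_\pi^{Nm_\pi}$. So $Y_\ell$ is free of rank $Nm_\pi$ over $k\otimes\bQ_\ell$, and $C$ splits at all finite places. If $\pi\in W$ is real, both factors of $C$ are non-split at the real places, so $C$ splits there. The only other real cases are $\pi=\pm q$. There $k=\bQ$, and $C$ splits at $\infty$ by reciprocity.

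By the Hasse principle, $C=\End_k(U_\pi)$ for a $k$-vector space $U_\pi$ of dimension $Nm_\pi$. The commutant of $D_\pi$ in $C$ is the division algebra $E_\pi^\op$, so $U_\pi$ is the simple $D_\pi$-module.

There are $C$-linear isomorphisms $U_\pi\otimes\bQ_\ell\simeq Y_\ell$, since the ranks agree. Choose an order $C_0\subseteq C$ that preserves $\hT(B_\pi)$, and a $C_0$-lattice $U_0\subseteq U_\pi$. For almost all $\ell$ the ring $C_0\otimes\bZ_\ell$ is a matrix algebra over $\dO_k\otimes\bZ_\ell$. For these $\ell$ we can choose the isomorphism to carry $U_0\otimes\bZ_\ell$ onto $\Phi_\ell H_\ell(B_\pi)$. We obtain
\[
U_\pi\otimes\bA_f\simeq\hT(B_\pi)\otimes\bQ,
\]
and let $U(B_\pi)$ be the image of $U_\pi$. The preimage of $\hT(B_\pi)$ is commensurable with $U_0\otimes\hZ$, which gives (1) and (2) for $B_\pi$. Since $U(B_\pi)$ is stable under $E_\pi$, it defines a subfunctor on the summand of $B_\pi$. This subfunctor is an anti-equivalence onto the finite-dimensional $D_\pi$-modules.

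\emph{The unipotent summand.} For unipotent $G$ we have $\Phi(G[s])=\Phi(G)/s\Phi(G)$. The resulting map $\Phi(G)\to\hT(G)$ is injective by Krull's intersection theorem, because $\Sigma$ meets every maximal ideal. Both functors are exact and they agree on finite groups, so this map is an isomorphism on the kernel and the cokernel of each $s\in\Sigma$. By the snake lemma, $\Sigma$ acts bijectively on $\hT(G)/\Phi(G)$. Put $U(G)=\Sigma^{-1}\Phi(G)$. Then (1) holds, and the kernel in (2) is $\Phi(G)$.

\emph{Conclusion.} The functor $U$ is exact on each summand, hence exact. Given an isogeny $G\to G'$, property (1) passes from $G'$ to $G$, so it holds for all groups. Properties (3) and (4) can be checked on each summand, by Lemma~\ref{lem:decomp}. There they follow from \S\ref{sec:Dpi} and the two anti-equivalences just used.
\end{proof}

\subsection{Proof of the main result}
Define $T(G)$ by the exact sequence
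\[
0\to T(G)\to\hT(G)\to\Sigma^{-1}\hT(G)/U(G)\to0 .
\]

\begin{thm}\label{thm:equiv}
The functor $T$ is an $R$-linear anti-equivalence from $\Gr_W$ to $\DM(\dL)$.
\end{thm}

\begin{proof}
The two functors on the right are exact, so $T$ is exact. It is $R$-linear, it agrees with $\Phi$ on finite and on unipotent groups, and $\Sigma^{-1}T=U$.

\emph{Values.} By exactness, isogenies induce maps with finite kernel and cokernel. So $T(G)$ is finitely generated, by Lemma~\ref{lem:decomp}(1) and Proposition~\ref{prop:U}(2). For ramified $\ell$ the groups $G[\ell]$ and $G/\ell G$ are finite, since $\ell\neq p$. Hence
\[
T(G)/\ell T(G)=\Phi(G[\ell]),\qquad T(G)[\ell]=\Phi(G/\ell G).
\]
Both satisfy \eqref{eq:ram}, and therefore so does $T(G)$.

\emph{Faithfulness.} If $T(G)=0$, then $\Phi(G[F])=0$. So $G$ is \'etale, hence finite, hence zero. Being exact, $T$ is therefore faithful and reflects isomorphisms.

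\emph{Subobjects.} We claim that every subobject $M\subseteq T(G)$ in $\DM(\dL)$ is the image of $T(Q)$ for a quotient $Q$ of $G$. Choose $H$ with $\Sigma^{-1}M=U(G/H)$. We may replace $H$ by $H^0_\red$. Then $T(H)$ has no $\Sigma$-torsion, by Lemma~\ref{lem:sigma}, so $M$ maps to zero in $T(H)$. Thus $M\subseteq T(G')$ for $G'=G/H$, and some $s\in\Sigma$ kills $T(G')/M$. This module is then a quotient of $T(G')/sT(G')=\Phi(G'[s])$ in $\DM(\dL)$. So it equals $\Phi(K)$ for a subgroup $K\subseteq G'[s]$, and $M=T(G'/K)$.

\emph{Fullness.} Let $\varphi:T(G_2)\to T(G_1)$ be a morphism. Its graph is $T(Q)$ for a quotient $Q$ of $G_2\times G_1$. The map $G_2\to Q$ induces the projection of the graph onto $T(G_2)$, so it is an isomorphism. The composite $G_1\to Q\simeq G_2$ induces $\varphi$.

\emph{Essential surjectivity.} Let $M\in\DM(\dL)$, and let $s\in\Sigma$ kill its $\Sigma$-torsion submodule $M_0$. Then $M_0\cap sM=0$, so $M$ embeds in $M/M_0\oplus M/sM$. The second summand is finite, hence of the form $\Phi(K)$. Choose $G$ with $U(G)\simeq\Sigma^{-1}M$. We may take $G$ smooth and connected, so that $T(G)\subseteq U(G)$. After multiplication by an element of $\Sigma$, the isomorphism embeds $M/M_0$ in $T(G)$. So $M$ is a subobject of $T(G\times K)$, and the claim above applies.
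\end{proof}

\section{Properties of the functor $T$}\label{sec:properties}

\subsection{Abelian varieties}

\begin{prop}\label{prop:dict}
\begin{enumerate}
\item A group $G$ is semi-abelian if and only if $T(G)$ is a $\bZ$-lattice. It is an abelian variety if and only if, in addition, the eigenvalues of $F$ lie in $W$.
\item For an abelian variety $A$ and $\ell\neq p$ we have $T(A)\otimes\bZ_\ell\simeq\dO_L\otimes\Hom(T_\ell A,\bZ_\ell)$, and the completion of $T(A)$ at $\fp$ is the Dieudonn\'e module of $A$. In particular $T(A)$ has rank $2\dim A$ over $\dO_L$.
\item The functor $T$ and its restriction to $\AV_W$ are ind-representable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The admissible module $T(G)$ is a lattice if and only if it is torsion free, that is, if and only if every positive integer is surjective on $G$. This holds for semi-abelian varieties. Conversely it forces $G=G^0_\red$, and it makes $G[p]$ finite, so that $G$ contains no $\bG_a$. By $R$-linearity, $G$ and $T(G)$ have the same annihilator, and the eigenvalues $q\zeta$ detect the toric part.

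(2) Pass to the limit in $T(A)/\ell^nT(A)=\Phi(A[\ell^n])$, for all $\ell$ including $p$.

(3) A contravariant functor on an essentially small category with finite colimits is ind-representable if it turns finite colimits into limits. This applies to $T$. On $\AV_W$, replace each group of a representing system by its largest abelian subvariety.
\end{proof}

Lemma~\ref{lem:field}, Proposition~\ref{prop:twist}, Theorem~\ref{thm:equiv} and Proposition~\ref{prop:dict} together prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:prime}.

\subsection{The rank}\label{sec:rank}
We recall the lower bound of \cite{CS2}. Suppose an additive functor attaches to every abelian variety $A$ over $\bF_q$ a $\bZ$-lattice of rank $2N\dim A$. Then $E_\pi$ or its opposite acts on a $\bQ(\pi)$-vector space of dimension $Nm_\pi$, so $m_\pi\mid N$. Real Weil numbers have $m_\pi=2$. By \eqref{eq:inv}, a Weil number with a conjugate in $p\bZ_p^\times$ has $r\mid m_\pi$, and such numbers exist by Lemma~\ref{lem:dense} below. Hence $\lcm(2,r)\mid N$.

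\section{On the scarcity of finitely generated descriptions}\label{sec:nogo}

In Theorem~\ref{thm:nogo}, (b) implies (a) with $D=R$, by \cite{CS1} or Theorem~\ref{thm:prime}. The converse follows from Propositions~\ref{prop:brauer} and~\ref{prop:generic} below. Throughout this section, $W$ contains all but finitely many classes.

\subsection{Approximation by Weil numbers}
The proof of the next lemma perturbs Chebyshev polynomials, a device that goes back to Robinson \cite{Ro}. Weil polynomials with congruence conditions are also constructed in \cite{BCLPS}.

\begin{lem}\label{lem:dense}
For $i$ in a finite set, let $k_i$ be a finite extension of some $\bQ_{\ell_i}$, and let $a_i\in k_i^\times$ be such that $a_i$ and $q/a_i$ are integral. Given neighbourhoods of the $a_i$ in $k_i$, there are infinitely many $\pi\in W$ that have a conjugate in each of them.
\end{lem}

\begin{proof}
Moving $a_i$ slightly, we may assume $a_i^2\ne q$. Then $z\mapsto z+q/z$ is a local homeomorphism at $a_i$. Put $b_i=a_i+q/a_i$. It suffices to find irreducible monic $P\in\bZ[y]$ of arbitrarily large degree $g$, with all complex roots in $(-2\sqrt q,2\sqrt q)$ and with a root in $k_i$ close to $b_i$ for each $i$. Indeed, $z^gP(z+q/z)$ is then the minimal polynomial of a Weil number.

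For each $\ell$ among the $\ell_i$, choose a monic separable $f_\ell\in\bZ_\ell[y]$ that vanishes at the $b_i$ with $\ell_i=\ell$. If $P\equiv f_\ell$ modulo $(f_\ell^2,\ell^c)$, then $P(b_i)\equiv0$ and $P'(b_i)\equiv f_\ell'(b_i)$ modulo $\ell^c$. For a fixed large $c$, Hensel's lemma then gives the required roots.

Let $\ell_0$ be an odd prime different from the $\ell_i$, and let $g$ be a power of $\ell_0$. Define the monic polynomial $t_g\in\bZ[y]$ by $t_g(z+q/z)=z^g+(q/z)^g$. Then $t_g\equiv y^g\pmod{\ell_0}$ and $t_g(0)=0$. Choose $u\in\bZ[y]$ with
\[
u\equiv\ell_0\pmod{\ell_0^2},\qquad u\equiv f_\ell-t_g\pmod{(f_\ell^2,\ell^c)}\quad\text{for all }\ell .
\]
This can be done with degree and coefficients bounded independently of $g$. For large $g$ the polynomial $P=t_g+u$ is monic and Eisenstein at $\ell_0$. On $[-2\sqrt q,2\sqrt q]$, the polynomial $t_g$ takes the values $\pm2q^{g/2}$ alternately at $g+1$ points, while $u$ stays bounded. So $P$ has $g$ roots in the open interval.
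\end{proof}

\subsection{Brauer classes on the line}

\begin{prop}\label{prop:brauer}
Suppose that $\alpha\in\Br(\bQ(F))$ is unramified at every $\pi\in W$, with value $[E_\pi]$. Then $q=p$ and $\sqrt p\notin W$.
\end{prop}

\begin{proof}
Let $X\subseteq\bG_{m,\bQ}$ be the open set where $\alpha$ is unramified, and let $k/\bQ_\ell$ be finite. The function $a\mapsto\inv_k\alpha(a)$ is locally constant on $X(k)$. By \eqref{eq:inv} and Lemma~\ref{lem:dense}, for all $a\in X(k)$ with $a$ and $q/a$ integral,
\begin{equation}\label{eq:values}
\inv_k\alpha(a)=\begin{cases}0&\ell\ne p,\\ v_p(\Nm_{k/\bQ_p}a)/r&\ell=p.\end{cases}
\end{equation}
In particular $\alpha$ vanishes at all units in $X(k)$.

Suppose that $\alpha$ has a non-zero residue $\psi\in H^1(\bQ(a_0),\bQ/\bZ)$ at a closed point $a_0$ of $\bG_m$. By Chebotarev's theorem, $\bQ(a_0)$ has a non-archimedean completion $k$ in which $a_0$ is a unit and $\psi_k\neq0$. Over $k$, the class $\alpha-(\psi_k,F-a_0)$ is unramified at $a_0$, so its values are constant near $a_0$. By \eqref{eq:values}, the cyclic class $(\psi_k,b)$ is then constant for all small $b\in k^\times$. Taking quotients, $(\psi_k,b)=0$ for all $b\in k^\times$. This contradicts local class field theory.

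So $X=\bG_m$. By Faddeev's exact sequence \cite[\S6.4]{GS}, a class unramified on the affine line is constant. Hence $\alpha=\alpha_0+(\chi,F)$, where $\alpha_0\in\Br(\bQ)$ and $\chi\in H^1(\bQ,\bQ/\bZ)$ is the residue at $0$. Taking $a=1$ in \eqref{eq:values} shows that $\alpha_0$ splits at all finite places, so $\alpha_0=0$. Taking $a\in\bZ_\ell^\times$ shows that $\chi$ is unramified at every prime, so $\chi=0$. Thus $\alpha=0$. Now $a=p\in\bQ_p$ gives $r=1$. Finally $\sqrt p\notin W$, because $E_{\sqrt p}$ is not split.
\end{proof}

\subsection{From a finitely generated ring to a Brauer class}
We use two published results.

The first is \cite[Theorem 1.4]{CS2}. For finite $w\subseteq W_q$, let $R_w$ be the image of $R$ in $\prod_{\pi\in w}\bQ(\pi)$. Suppose that $A\in\AV_w$, and that $\Hom(-,A)$ is an anti-equivalence from $\AV_w$ to the $\End(A)$-modules that are $\bZ$-lattices. Then $T_\ell A$ is projective over $R_w\otimes\bZ_\ell$ for all $\ell\ne p$.

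The second is Rumely's theorem \cite{Ru}, in the form of \cite[Th\'eor\`eme 1.7]{MB}. An irreducible separated scheme of finite type over a ring of integers has a $\overline\bZ$-point if it surjects onto the base and has geometrically irreducible generic fibre. Removing the closure of a proper subvariety of the generic fibre preserves these hypotheses. Hence, \emph{if an irreducible closed subvariety of an affine space over $\overline\bQ$ has one point with coordinates in $\overline\bZ$, then such points are Zariski dense in it.}

\begin{prop}\label{prop:generic}
Assume (a) of Theorem~\ref{thm:nogo}. Then there is a class $\alpha\in\Br(\bQ(F))$ that is unramified at every $\pi\in W$, with value $[E_\pi]$.
\end{prop}

\begin{proof}
Let $\Theta$ be the anti-equivalence, and put $M_\pi=\Theta(B_\pi)\otimes\bQ$. Every $D$-lattice killed by $P_\pi(F)$ is rationally a power of $M_\pi$. So $M_\pi$ is a simple $D\otimes\bQ$-module with commutant $E_\pi^\op$. The image $\Delta_\pi$ of $D\otimes\bQ$ in $\End_\bQ(M_\pi)$ is therefore central simple over $\bQ(\pi)$, of class $[E_\pi]$. Let $\trd_\pi$ be its reduced trace. We will show that $\trd_\pi(d)$ is a rational function of $\pi$ for each $d\in D$.

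\emph{Step 1: formal families.} Let $\fx$ range over the maximal ideals $(\ell,F-a)$ of $R$ with $a\in\bZ$ and $\ell\nmid pa$. The completion at $\fx$ is $\widehat R_\fx=\bZ_\ell[[F-a]]$. We say that $\pi$ \emph{passes through} $\fx$ if $P_\pi(F)\in\fx$. Every $\pi$ passes through some $\fx$. By Lemma~\ref{lem:dense}, infinitely many $\pi\in W$ pass through any two given ideals $\fx,\fx'$.

For finite $w\subseteq W$, let $D_w$ be the image of $D$ in $\prod_{\pi\in w}\Delta_\pi$. It is a lattice, since it acts faithfully on $\bigoplus_{\pi\in w}\Theta(B_\pi)$. The functor $\Theta$ identifies $\AV_w$ with the $D_w$-lattices. Write $D_w=\Theta(A)$. Then $\End(A)=D_w$, and $\Theta=\Hom(-,A)$ on $\AV_w$. By the first result quoted and Tate's theorem \cite{Ta2}, the ring $D_w\otimes\bZ_\ell$ is the endomorphism ring of a projective $R_w\otimes\bZ_\ell$-module. Hence $D_w\otimes_R\widehat R_\fx$ is a matrix algebra over $R_w\otimes_R\widehat R_\fx$.

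It follows that all $\Delta_\pi$ with $\pi$ passing through $\fx$ have the same degree. By the previous remarks, this degree $n$ is then the same for all $\pi\in W$. Automorphisms of a matrix algebra over a local ring are inner, so they lift along surjections of local rings. We can therefore choose the identifications with matrix algebras compatibly along a cofinal sequence of sets $w$. Moreover $\varprojlim_wR_w\otimes_R\widehat R_\fx=\widehat R_\fx$, because $\prod_{\pi\in w}P_\pi(F)$ tends to zero $\fx$-adically. We obtain an $R$-algebra homomorphism
\[
\rho_\fx:D\to M_n(\widehat R_\fx).
\]
It specializes to the irreducible representation of $\Delta_\pi$ at every $\pi\in W$ that passes through $\fx$.

\emph{Step 2: traces are algebraic.} Let $Y$ be the $\bQ$-scheme of $n$-dimensional matrix representations of $D$ in which $R$ acts by scalars. The matrix entries of a finite set of ring generators of $D$ embed it in an affine space. The element $F$ defines a map $Y\to\bG_m$. Let $\pi\in\overline\bQ$ represent a class in $W$. In the fibre $Y_\pi$, the representations that factor through $\Delta_\pi$ form one $\mathrm{GL}_n$-orbit $O_\pi$, of dimension $n^2-1$.

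The orbit $O_\pi$ contains a $\overline\bZ$-point. Indeed, $D_{\{\pi\}}$ preserves a finitely generated $\overline\bZ$-submodule that spans $\overline\bQ^{\,n}$, and such a module is free. Conversely, a $\overline\bZ$-point of $Y_\pi$ is an action of $D$ on $\dO_K^n$ for some number field $K$. This is a $D$-lattice killed by $P_\pi(F)$, so the point lies in $O_\pi$. An irreducible component of $Y_\pi$ that meets $O_\pi$ contains it, since $\mathrm{GL}_n$ is connected. By Rumely's theorem that component is the closure of $O_\pi$. Consequently $Y$ has dimension at most $n^2$ along $O_\pi$.

The map $\Spec\widehat R_\fx[1/\ell]\to Y$ given by $\rho_\fx$ factors through an irreducible component $Y_0$. This component meets some $O_\pi$, so $\dim Y_0\le n^2$. The absolutely irreducible representations form a non-empty open subset of $Y_0$, in which all orbits have dimension $n^2-1$. For $d\in D$, the invariant map $(F,\tr d):Y_0\to\bA^2$ is therefore not dominant. So $t_\fx=\tr\rho_\fx(d)$ is algebraic over $\bQ(F)$.

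\emph{Step 3: traces are rational.} Let $Q_\fx\in\bZ[F,Z]$ be irreducible with $Q_\fx(F,t_\fx)=0$. Then $Q_\fx(\pi,\trd_\pi d)=0$ for all $\pi\in W$ that pass through $\fx$. Any two of the curves $Q_\fx=0$ thus have infinitely many common points, so $Q_\fx=\pm Q$ with $Q$ independent of $\fx$.

By Hilbert's irreducibility theorem there is an integer $a\ne0$ such that $Q(a,Z)$ is irreducible over $\bQ$ of degree $\deg_ZQ$. For every $\ell\nmid pa$ this polynomial has a root in $\bZ_\ell$, namely the constant term of $t_\fx$ for $\fx=(\ell,F-a)$. A transitive permutation group of degree greater than one has an element without fixed points. By Chebotarev's theorem, therefore, $\deg_ZQ=1$.

So all $t_\fx$ equal one function $t(d)\in\bQ(F)$. It lies in $\bQ(F)\cap\widehat R_\fx=R_\fx$ for all $\fx$. Hence $t(d)$ is regular at every $\pi\in W$, with value $\trd_\pi(d)$.

\emph{Step 4: the algebra.} Let $\dO\subseteq\bQ(F)$ be the ring of functions regular at all $\pi\in W$. Let $\dA$ be the image of $D\otimes_R\dO$ in $\prod_{\pi\in W}\Delta_\pi$. The reduced traces define an $\dO$-linear map $t:\dA\to\dO$. If $d\in\dA$ vanishes in infinitely many $\Delta_\pi$, then $t(d\dA)=0$. Then $d=0$, because the reduced trace forms are non-degenerate.

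Fix $\pi\in W$, and choose $d_1,\dots,d_{n^2}\in D$ that map to a $\bQ(\pi)$-basis of $\Delta_\pi$. The function $\delta=\det(t(d_id_j))$ is non-zero at $\pi$. For $d\in\dA$, Cramer's rule gives $c_i\in\dO$ such that $\delta d-\sum c_id_i$ is orthogonal to all $d_j$. This element vanishes in each $\Delta_{\pi'}$ with $\delta(\pi')\ne0$, so it is zero. The $d_i$ are linearly independent because $\delta\neq0$. Thus the localization of $\dA$ at $\pi$ is free of rank $n^2$, with fibre $\Delta_\pi$, and so it is an Azumaya algebra. The class $\alpha$ of $\dA\otimes_\dO\bQ(F)$ has the required properties.
\end{proof}

This completes the proof of Theorem~\ref{thm:nogo}.

\begin{thebibliography}{BCLPS}

\bibitem[AT]{AT} E.~Artin, J.~Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem[BKM]{BKM} J.~Bergstr\"om, V.~Karemaker, S.~Marseglia, \emph{Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms}, arXiv:2409.08865.

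\bibitem[BCLPS]{BCLPS} R.~van Bommel, E.~Costa, W.~Li, B.~Poonen, A.~Smith, \emph{Abelian varieties of prescribed order over finite fields}, arXiv:2106.13651.

\bibitem[Br]{Br} M.~Brion, \emph{Commutative algebraic groups up to isogeny}, Doc. Math. \textbf{22} (2017), 679--725.

\bibitem[CS1]{CS1} T.~G.~Centeleghe, J.~Stix, \emph{Categories of abelian varieties over finite fields, I: Abelian varieties over $\bF_p$}, Algebra Number Theory \textbf{9} (2015), 225--265.

\bibitem[CS2]{CS2} T.~G.~Centeleghe, J.~Stix, \emph{Categories of abelian varieties over finite fields II: Abelian varieties over $\bF_q$ and Morita equivalence}, Israel J. Math. \textbf{257} (2023), 103--170; arXiv:2112.14306.

\bibitem[De]{De} P.~Deligne, \emph{Vari\'et\'es ab\'eliennes ordinaires sur un corps fini}, Invent. Math. \textbf{8} (1969), 238--243.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. \textbf{302}, Springer, 1972.

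\bibitem[DG]{DG} M.~Demazure, P.~Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.

\bibitem[GS]{GS} P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Motives over $\bF_p$}, arXiv:math/0607569.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 161--179.

\bibitem[Ro]{Ro} R.~M.~Robinson, \emph{Intervals containing infinitely many sets of conjugate algebraic integers}, in: Studies in mathematical analysis and related topics, Stanford University Press, 1962, 305--315.

\bibitem[Ru]{Ru} R.~Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986), 127--133.

\bibitem[Ry]{Ry} S.~Rybakov, \emph{Twisted Deligne modules and abelian varieties over finite fields}, arXiv:2608.16668.

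\bibitem[Ta]{Ta} J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, exp.~352.

\bibitem[Ta2]{Ta2} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\end{thebibliography}

\end{document}
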